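# Stable Nonlinear Identification From a Single Noisy Experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tobenkin, Manchester and Megretski showed that a convex family of stable nonlinear models can be identified consistently from noisy state measurements, provided the number of repeated experiments is at least twice the polynomial degree of the model. This paper shows that one experiment is enough. For $p$ parameters and $T$ samples, our algorithm uses $O(p^2\log T)$ simulations and semidefinite programs, and always returns a stable model. We first bound its simulation error for every finite $T$, assuming neither excitation nor that the true system is in the family. When both hold, the dynamics are recovered at the optimal rate $T^{-1/2}$, and at regular interior points one further convex program attains the Cramér–Rao bound. Finally, lower bounds for efficient black-box algorithms show that the finite-sample bound is optimal up to the logarithm of a condition number, and that incremental exponential stability alone cannot replace the convex stability constraint.

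## I. Introduction

Measurement noise creates a dilemma in nonlinear identification. Minimizing equation error is a convex problem, but the noise enters the regressors and biases the estimate. Minimizing simulation error removes the bias, but the problem is not convex.

Tobenkin, Manchester and Megretski [1] addressed this by repeating the experiment. They minimize a polynomial upper bound on simulation error over a convex family of stable implicit models, and evaluate each factor of each monomial on a different repetition. Their main result, Theorem 2 of [1], gives convergence in probability to the true dynamics, without a rate. It requires bounded i.i.d. noise, a "recoverable" true system, and at least $2d$ experiments for a model of degree $d$. Their Theorem 1 bounds the asymptotic simulation error when the true system lies outside the family.

We keep the model family and obtain stronger guarantees from one experiment. The basis functions need not be polynomial. The noise may be unbounded, colored and of unknown distribution.

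- Theorem 1 bounds the simulation error by a multiple of the best simulation error in the family, plus $O(1/T)$. It also recovers the simulation error guarantee of [1], with a rate.
- Theorem 2 gives almost sure consistency and the rate $T^{-1/2}$.
- Theorem 3 gives asymptotic efficiency.
- Theorem 4 gives lower bounds that match Theorem 1 up to one logarithmic factor.

The stability constraint of [1] makes the equation error a strongly monotone function of the trajectory. Because of this, one simulation of a poor model produces a hyperplane that separates it from the true model. The measurements enter this hyperplane linearly, so there is no bias to remove.

### A. Previous Work

The model family and its convex error bounds were developed in [2], [3], with a specialized solver in [4]. Our Lemma 1 rests on the storage function argument of [3]. For consistency under noise, [3] refers back to repeated experiments.

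Classical asymptotics [5] and the rate-optimal bounds of Stamouli, Ziemann and Pappas [6] concern the global minimizer of a nonconvex criterion. Finite-sample results for least squares with analytic basis functions [7] assume exact state measurements. With noisy measurements and one record, instrumental variables give nearly parametric rates for linear systems [8], and Kuang and Lin [9] obtain nonparametric rates for nonlinear ones. These estimators do not enforce stability. We know of no earlier polynomial-time method with a parametric rate for the family of [1] from one noisy experiment.

Several of our tools are established. Correlating the output error with simulated regressors is the idea behind Landau's output error method [10], which converges under a positive real condition. Hardt, Ma and Recht [11] use a related condition for gradient descent on linear systems. Monotonicity takes the place of convexity in the estimation of generalized linear models in [12], [13]. Our Lemma 2 is a standard cutting-plane argument; see [14], and [15] for variational inequalities under the Minty condition. Theorem 3 adapts Le Cam's one-step estimator [16] to a redundant parameterization.

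### B. Outline

Section II sets up the problem, and Section III describes the models. Section IV gives the algorithm and the main theorems. Section V revisits the example of [1]. The longer proofs are in the appendix.

## II. Preliminaries

### A. Notation

The Euclidean norm is $|\cdot|$, a prime denotes transposition, and $|q|_P^2=q'Pq$. For sequences indexed by $t=1,\dots,T$ we write
$$\langle x,y\rangle=\sum_{t=1}^T x(t)'y(t),\qquad \|x\|^2=\langle x,x\rangle,\qquad \|x\|_\infty=\max_t|x(t)|.$$
The symbol $c_0$ denotes an absolute constant, and $c$ a positive constant independent of $T$. Both may change from line to line.

### B. Problem Setup

The data consist of one input sequence $w(t)\in\mathbb R^{n_w}$ and one measured sequence
$$y(t)=\bar x(t)+v(t)\in\mathbb R^n,\qquad t=1,\dots,T.$$
Here $\bar x$ is the true response and $v$ is noise. If $w$ and $\bar x$ are random, all probabilities are conditional on them.

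### C. State Space Models

Fix locally Lipschitz basis functions $\psi_i,\phi_i$ with values in $\mathbb R^n$. For $\theta\in\mathbb R^p$, put $e_\theta=\sum_i\theta_i\psi_i$ and $f_\theta=\sum_i\theta_i\phi_i$. The model is
$$e_\theta(x(t))=f_\theta(x(t-1),w(t)).\tag{1}$$
When $e_\theta$ is a bijection, we write $a_\theta=e_\theta^{-1}\circ f_\theta$, and $x^\theta$ for the solution of (1) with $x(0)=0$. The true initial state is not assumed known.

The equation error of a sequence $x$, with the convention $x(0)=0$, is
$$F_\theta(x)(t)=e_\theta(x(t))-f_\theta(x(t-1),w(t)).$$
It is linear in $\theta$, and $F_\theta(x^\theta)=0$.

### D. Data-Matching Error

For a fixed output matrix $C$, define
$$J^{SE}(\theta)=\frac1T\|C(x^\theta-\bar x)\|^2,$$
$$J^L(\theta)=\frac1T\sup_x\big\{\|C(x-\bar x)\|^2-2\langle x-\bar x,F_\theta(x)\rangle\big\}.$$
These are the simulation error and its convex Lagrangian upper bound from [3]. Both refer to the unobserved noiseless response.

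### E. Data Generation Mechanism

We use the following hypotheses.

**(H1)** The input $w$ is bounded.

**(H2)** There is a $\sigma$ such that $\mathbb E\exp\langle u,v\rangle\le\exp(\sigma^2\|u\|^2/2)$ for every $T$ and every deterministic sequence $u$.

**(H3)** The response $\bar x$ solves (1), from some initial state, for a parameter $\theta_0$ in the model set $\Theta$. We write $a_0=a_{\theta_0}$.

Under (H3), define
$$h_\vartheta(x,w)=e_\vartheta(a_0(x,w))-f_\vartheta(x,w),\qquad L=\{\vartheta\in\mathbb R^p:h_\vartheta\equiv0\}.$$
Then $L$ is a subspace, and $\Theta\cap L$ is the set of parameters that represent $a_0$.

**(H4)** For each $\vartheta\notin L$,
$$\liminf_{T\to\infty}\frac1T\sum_{t=1}^T|h_\vartheta(\bar x(t-1),w(t))|^2>0.$$

Hypothesis (H2) covers i.i.d. zero-mean bounded or Gaussian noise, and its image under any stable linear filter. The algorithm does not need to know $\sigma$.

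## III. Convex Parameterization of Models

**Definition 1.** A nonempty compact convex set $\Theta\subset\mathbb R^p$ is *certified* if for each $\theta\in\Theta$ there is a matrix $P=P'\ge0$ such that, for all $x,\Delta,q,w$,
$$V(x,\Delta)+|q|_P^2-2q'\big(f_\theta(x+\Delta,w)-f_\theta(x,w)\big)\ge0,\tag{2}$$
where
$$V(x,\Delta)=2\Delta'\big(e_\theta(x+\Delta)-e_\theta(x)\big)-|\Delta|_{P+2I}^2.$$

The stability constraint of [1] has $\epsilon I$ in place of $2I$. Multiplying $(\theta,P)$ by $2/\epsilon$ gives (2) and leaves $a_\theta$ unchanged.

The main example is the set $\Theta_K$ of parameters with $|\theta|\le K$ for which the left side of (2) is a sum of squares from a fixed finite-dimensional space of functions, as in [1]. This set is compact, because (2) bounds $P$ and the cone of such sums of squares is closed. Projection onto $\Theta_K$ is a semidefinite program whose size does not depend on $T$.

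**Lemma 1.** *Let $\Theta$ be certified and $\theta,\eta\in\Theta$.*

*(i) The map $e_\theta$ is a bijection with a 1-Lipschitz inverse. Any two solutions of (1) with the same input have a square-summable difference.*

*(ii) For all sequences $x,\hat x$,*
$$\langle F_\theta(x)-F_\theta(\hat x),x-\hat x\rangle\ge\|x-\hat x\|^2.\tag{3}$$

*(iii) Under (H1), the difference in (i) decays exponentially. Moreover,*
$$\|x^\theta\|_\infty\le c,\qquad \|x^\theta-x^\eta\|_\infty\le c\|F_\theta(x^\eta)\|_\infty\le c|\theta-\eta|,$$
*with constants that are uniform on $\Theta$ and depend on $w$ only through its bound.*

*Proof.* Setting $q=0$ in (2) gives $V\ge0$, so $\Delta'(e_\theta(x+\Delta)-e_\theta(x))\ge|\Delta|^2$. A continuous map with this property is a bijection with a 1-Lipschitz inverse.

Take two sequences $x$ and $x+\Delta$ on $t\ge0$. Let $u(t)$ be the equation error of $x+\Delta$ minus that of $x$, and put $V_t=V(x(t),\Delta(t))$. Applying (2) at time $t-1$ with $q=\Delta(t)$ gives
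$$2\Delta(t)'u(t)\ge2|\Delta(t)|^2+V_t-V_{t-1}.\tag{4}$$
Summing with $u=0$ proves (i). Summing with $\Delta(0)=0$ proves (ii).

For (iii), suppose that $\Delta(0)=0$, $|x(t)|\le B$ and $|u(t)|\le b$ for all $t$. Let $\bar V$ be the supremum of $2\Delta'(e_\theta(x+\Delta)-e_\theta(x))$ over $|x|\le B$, $|\Delta|\le b$ and $\theta\in\Theta$. By (4),
$$V_t-V_{t-1}\le2|\Delta(t)|\,(b-|\Delta(t)|).$$
Thus $V_t$ can increase only when $|\Delta(t)|\le b$. It follows that $V_t\le\bar V$ for all $t$, and then that $|\Delta(t)|\le b+\sqrt{\bar V}$.

Applied to the pair $(0,x^\theta)$, this bounds $x^\theta$. Applied to $(x^\eta,x^\theta)$, where $\bar V\le cb^2$ and $F_\theta(x^\eta)=F_{\theta-\eta}(x^\eta)$, it gives the other estimates.

Finally, all solutions are bounded by (i), so $V_t\le c|\Delta(t)|^2$ along a pair of solutions. Then (4) gives $(1+2/c)V_t\le V_{t-1}$ and $2|\Delta(t)|^2\le V_{t-1}$. ∎

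**Definition 2.** A number $\Lambda\ge1$ is a *condition number* of $\Theta$ if
$$\|F_\theta(x)-F_\theta(\hat x)\|^2\le\Lambda\langle F_\theta(x)-F_\theta(\hat x),x-\hat x\rangle\tag{5}$$
for all $\theta\in\Theta$ and all $x,\hat x\in\{x^\eta:\eta\in\Theta\}$.

By (3), the square of a common Lipschitz constant of the maps $F_\theta$ on these trajectories satisfies (5). Under (H1), Lemma 1 therefore supplies a $\Lambda$ independent of $T$. On these trajectories, (3) and (5) give
$$\|x-\hat x\|\le\|F_\theta(x)-F_\theta(\hat x)\|\le\Lambda\|x-\hat x\|.\tag{6}$$

## IV. Identification Algorithm

Let $\Theta$ be certified and contain more than one point. We work in its affine hull. Suppose that $\Theta$ contains a ball of radius $\varrho$ in that hull, and that $|\theta|\le K$ on $\Theta$. Fix a tolerance $\tau>0$.

**Algorithm $\mathcal A(\Theta,\tau)$**

1. Start with the ellipsoid $\{|\theta|\le K\}$, intersected with the affine hull.
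2. At step $k$, let $\theta_k$ be the center of the current ellipsoid. If $\theta_k\notin\Theta$, project it onto $\Theta$ to obtain a half-space that contains $\Theta$ and has $\theta_k$ on its boundary. If $\theta_k\in\Theta$, simulate $x_k=x^{\theta_k}$, define $g_k\in\mathbb R^p$ by
$$g_k'\theta=\langle F_\theta(x_k),x_k-y\rangle,$$
and take the half-space $\{\theta:g_k'\theta\ge0\}$. Note that $g_k'\theta_k=0$. If $g_k'\theta$ vanishes on all of $\Theta$, go to step 4.
3. Replace the ellipsoid by the smallest one containing its intersection with the half-space. Return to step 2 unless
$$k>2p(p+1)\log\Big[\frac K\varrho\Big(1+\frac{K\Gamma}{\tau}\Big)\Big],$$
where $\Gamma$ is the largest $|g_j|$ so far, or zero if there is none.
4. Among the simulated centers, return a $\hat\theta$ that minimizes $\|C(x^{\hat\theta}-y)\|$.

The returned model is stable for any data. Under (H1) we have $\Gamma\le c(T+\sqrt T\|y\|)$, so for fixed $\Theta$ and $\tau$ there are $O(p^2\log(T+\|y\|))$ steps. We count simulations and convex programs as exact operations.

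**Lemma 2.** *For every $\theta\in\Theta$, some simulated step $k$ satisfies $g_k'\theta\le\tau$.*

*Proof.* This is clear if the algorithm exits from step 2. Otherwise, suppose that the claim fails, and put $\alpha=\tau/(\tau+K\Gamma)$. For $\eta\in\Theta$ and every simulated step,
$$g_k'\big((1-\alpha)\theta+\alpha\eta\big)\ge(1-\alpha)\tau-\alpha K\Gamma=0.$$
So the set $(1-\alpha)\theta+\alpha\Theta$ survives every cut. It contains a ball of radius $\alpha\varrho$. Each central cut multiplies the volume by at most $e^{-1/(2p+2)}$ [17]. The total number of steps is therefore at most $2p(p+1)\log(K/(\alpha\varrho))$, contrary to the stopping rule. ∎

### A. Finite-Sample Analysis

In the first theorem, $\bar x$ is an arbitrary sequence.

**Theorem 1.** *Assume (H2), and let $\Theta$ be certified with condition number $\Lambda$. For $\delta\in(0,1)$, put*
$$s^2=\sigma^2\big(p\log(2\Lambda)+\log(1/\delta)\big).$$

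*(a) If $C=I$, then with probability at least $1-\delta$,*
$$J^{SE}(\hat\theta)\le c_0\Big(\Lambda\min_{\theta\in\Theta}J^{SE}(\theta)+\frac{\Lambda s^2+\tau}{T}\Big).$$

*(b) For any $C$, $\theta\in\Theta$ and $\gamma>0$, with probability at least $1-\delta$,*
$$J^{SE}(\hat\theta)\le J^L(\gamma\theta)+\frac{2\gamma\tau}{T}+c_0(\gamma\Lambda+\|C\|^2)\frac{Bs}{\sqrt T},$$
*where $B=\max_{\eta\in\Theta}\|x^\eta\|_\infty$.*

The next statement relates our setting to that of [1]. There, a feasible point is a parameter $\theta$ together with a polynomial $r$. The simulation error is bounded by the average of $r$ along $\bar z(t)=[\bar x(t);\bar x(t-1);w(t)]$.

**Proposition 1.** *(i) If $(\theta,r)$ is feasible in [1], then $\theta$ is a positive multiple of a point of some $\Theta_K$. For bounded $w$ and $\bar x$,*
$$J^L(\theta)\le\frac1T\sum_{t=1}^Tr(\bar z(t))+O(1/T).$$

*(ii) Under the hypotheses of Theorem 2 of [1], each individual experiment almost surely satisfies (H1)–(H4) with $\Theta=\Theta_K$, for all large $K$.*

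For large $K$, Theorem 1(b) therefore matches the noiseless bound given by any fixed feasible point of [1], with leading constant one.

### B. Asymptotic Analysis

From here on, $C=I$. The set $\Theta$ and the tolerance $\tau$ are fixed as $T\to\infty$.

**Theorem 2.** *Let $\Theta$ be certified and assume (H1)–(H4). For every compact $\mathcal K\subset\mathbb R^n\times\mathbb R^{n_w}$,*
$$\sup_{(x,w)\in\mathcal K}|a_{\hat\theta}(x,w)-a_0(x,w)|=O_P(T^{-1/2}),$$
*and this quantity is $O(\sqrt{\log T/T})$ almost surely. The same rates hold for the difference between the responses of $a_{\hat\theta}$ and $a_0$ from the zero state, uniformly over all times and all inputs with a given bound.*

The rate $T^{-1/2}$ cannot be improved even for $x(t)=bw(t)$ in Gaussian noise.

The radius $K$ can be chosen from the data. Let $\Theta^{(j)}=\Theta_{2^jK_0}$, with $\Theta^{(0)}$ nonempty, and let $\Lambda_j$ be nondecreasing condition numbers for these sets, valid for all $T$. Let $\hat\theta_j$ be the estimate from $\Theta^{(j)}$. Choose $\hat\jmath$ to minimize
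$$\|x^{\hat\theta_j}-y\|^2+(j+\log\Lambda_j)\sqrt T,\qquad0\le j\le\log T.$$

**Proposition 2.** *Suppose that (H1)–(H4) hold for some $\Theta^{(j)}$, and let $j_0$ be the least such index. Almost surely, $\hat\jmath=j_0$ for all large $T$. Hence Theorem 2 holds for $\hat\theta_{\hat\jmath}$.*

For smooth basis functions, the estimate can be refined. Let $D_\eta$ be the Jacobian of $x\mapsto F_\eta(x)$ at $x^\eta$. The linearization of $\theta\mapsto x^\theta$ at $\eta$ is
$$X(\eta,\theta)=x^\eta-D_\eta^{-1}F_\theta(x^\eta).$$
Let $\theta^+$ solve the convex program
$$\min\big\{\|y-X(\hat\theta,\theta)\|^2:\ \theta\in\Theta,\ |\theta-\hat\theta|\le T^{-1/2}\log T\big\}.$$

Call $a_0$ *regular* if, for each $T$, the tangent space
$$\{D_\eta^{-1}F_\vartheta(x^{\theta_0}):\vartheta\in\mathbb R^p\}$$
is the same for all $\eta\in\Theta\cap L$. Let $\Pi_T$ be the orthogonal projector onto it. Regularity holds if any two representations of $a_0$ in $\Theta$ differ by a constant left matrix factor that preserves the space of pairs $(e_\vartheta,f_\vartheta)$. Linear models with the full linear basis are an example.

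**Theorem 3.** *In the setting of Theorem 2, suppose that the basis functions are $C^2$, that $\theta_0$ is interior to $\Theta$, and that $a_0$ is regular. Then*
$$\|x^{\theta^+}-x^{\theta_0}-\Pi_Tv\|\xrightarrow{P}0.$$
*For white Gaussian noise of variance $\sigma^2$, the ratio $\|x^{\theta^+}-x^{\theta_0}\|^2/\sigma^2$ converges in law to $\chi^2_{p-\dim L}$.*

In the Gaussian case, $\Pi_Tv$ has covariance $\sigma^2\Pi_T$, which is the Cramér–Rao bound for the trajectory. The interior may be taken relative to the linear span of $\Theta$, after restricting the parameters to that span.

### C. Lower Bounds

A global minimizer of $\|x^\theta-y\|$ satisfies Theorem 1(a) without the two leading factors $\Lambda$, as the proof will show. One may therefore ask whether an efficient algorithm can avoid these factors, and whether it can handle every incrementally exponentially stable family.

For general basis functions, both answers are negative. A *black-box algorithm* is given $\Theta$ and the data, and returns a point $\hat\theta\in\Theta$. It may use randomization and unlimited computation, but it learns about the basis functions only by evaluating them at $Q$ points of its choice. On the instances below, $e_\theta$ is linear, so $\mathcal A$ needs just $T$ evaluations per simulation.

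**Theorem 4.** *Let $Q+1\le e^{m/128}/8$. For every black-box algorithm there are instances with $p=m+1$ of each kind below, on which the stated lower bound holds with probability at least $1/2$.*

*(a) Let $\Lambda\ge4$, $\sigma>0$ and $T\ge2$. The set $\Theta$ is certified with condition number $\Lambda$, $\bar x=x^{\theta_0}$ for some $\theta_0\in\Theta$, the noise is white Gaussian of variance $\sigma^2$, and*
$$J^{SE}(\hat\theta)\ge\frac{\Lambda\sigma^2m}{2048\,T}.$$

*(b) Let $\Lambda\ge4$, $\rho>0$ and $T\ge2$. The set $\Theta$ is certified with condition number $\Lambda$, there is no noise, $\min_\Theta J^{SE}\le4\rho^2$, and*
$$J^{SE}(\hat\theta)\ge\Lambda\rho^2/8.$$

*(c) Let $3\le T\le e^{m/128}$. The set $\Theta$ is compact and convex. Every $a_\theta$ with $\theta\in\Theta$ is 10-Lipschitz in $x$ and forgets its initial state after two steps. Also $\bar x=x^{\theta_0}$ for some $\theta_0\in\Theta$, $|\bar x(t)|=1$ for $t\ge1$, the noise is white Gaussian of variance one, and*
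$$J^{SE}(\hat\theta)\ge15/16.$$

These instances have Lipschitz, non-analytic basis functions, which may depend on $T$. They therefore do not conflict with Theorem 3.

## V. Example

The numerical example of [1] uses ten experiments to identify
$$x(t)+\tfrac15x(t)^5=\tfrac13x(t-1)^3+5w(t).$$
The basis is polynomial, the input is i.i.d. uniform on $[-1,1]$, and the noise is Gaussian. We check that Theorem 2 applies to one experiment.

Take $e(x)=2x+\frac25x^5$, $f(x,w)=\frac23x^3+10w$ and $P=2$. With $m_k=\int_0^1(x+\zeta\Delta)^k\,d\zeta$, the left side of (2) equals
$$2(q-m_2\Delta)^2+2m_2^2\Delta^2+4\Delta^2(m_4-m_2^2).$$
This is a sum of squares, since
$$m_4-m_2^2=\tfrac13\Delta^2(x+\Delta/2)^2+\tfrac1{180}\Delta^4.$$

For (H4), let $\vartheta\notin L$. The function $h_\vartheta$ is analytic and nonzero, and $(w_1,w_2)\mapsto(a_0(x,w_1),w_2)$ is an open map for each $x$. The conditional mean of $h_\vartheta(\bar x(t-1),w(t))^2$, given the inputs up to time $t-2$, is therefore a positive continuous function of the bounded state $\bar x(t-2)$. So it is bounded below.

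Apply the strong law for bounded martingale differences, separately over even and odd times, to the finitely many coefficients of this quadratic form in $\vartheta$. This gives (H4) almost surely.

## VI. Conclusions

The stable nonlinear models of [1] can be identified from one noisy experiment by a short sequence of convex programs. The convergence rate is optimal, and at regular interior points so is the asymptotic constant for white Gaussian noise.

A factor $\log(2\Lambda)$ remains between the noise terms of Theorems 1 and 4. We also leave open whether the factors $\Lambda$ are necessary for explicitly given polynomial bases.

## Appendix: Proofs

### A. Proof of Theorem 1 and Supporting Lemmas

We use Dudley's inequality in tail form [18, Theorem 8.1.6]. Under (H2), if $U$ is a bounded set containing zero, then with probability at least $1-2e^{-z^2}$,
$$\sup_{u\in U}|\langle u,v\rangle|\le c_0\sigma\Big(\int_0^\infty\sqrt{\log\mathcal N(U,\epsilon)}\,d\epsilon+z\operatorname{diam}U\Big).\tag{7}$$
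Here $\mathcal N(U,\epsilon)$ is the number of balls of radius $\epsilon$ needed to cover $U$.

For a fixed $\theta\in\Theta$, put
$$U_1=\{x^\eta-x^\theta:\eta\in\Theta\},\qquad U_2=\{F_\theta(x^\eta):\eta\in\Theta\},$$
and let $U_i(\rho)=\{u\in U_i:\|u\|\le\rho\}$.

**Lemma 3.** *For $i=1,2$, $\rho>0$ and $0<\zeta\le1$,*
$$\mathcal N(U_i(\rho),\zeta\rho)\le(5\Lambda^2/\zeta)^p.$$

*Proof.* Let $S=\{\eta\in\Theta:\|x^\eta-x^\theta\|\le\rho\}$, and define a seminorm on $\mathbb R^p$ by
$$|\vartheta|_S=\sup_{\eta\in S}\|F_\vartheta(x^\eta)\|.$$
For $\vartheta\in S$, (6) and $F_\vartheta(x^\vartheta)=0$ give $|\vartheta|_S\le2\Lambda\rho$. By the usual volume bound, $S$ has a $(\zeta\rho/\Lambda)$-net in this seminorm consisting of at most $(1+4\Lambda^2/\zeta)^p$ of its points.

For $\eta,\vartheta\in S$,
$$\|x^\eta-x^\vartheta\|\le\|F_\vartheta(x^\eta)\|=\|F_{\vartheta-\eta}(x^\eta)\|\le|\vartheta-\eta|_S.$$
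By (6), the net yields $\zeta\rho$-covers of both $\{x^\eta-x^\theta:\eta\in S\}$ and $\{F_\theta(x^\eta):\eta\in S\}$. The first set is $U_1(\rho)$. The second contains $U_2(\rho)$, again by (6). ∎

**Lemma 4.** *Fix $i\in\{1,2\}$ and $\lambda>0$. With probability at least $1-\delta/2$,*
$$|\langle u,v\rangle|\le\lambda\|u\|^2+c_0s^2/\lambda\qquad\text{for all }u\in U_i.$$

*Proof.* We may assume $\sigma>0$. Let $\rho_j=2^j\rho_0$ for $j\ge0$. Apply (7) and Lemma 3 to $U_i(\rho_j)$ with $z^2=\log(8/\delta)+j$. With probability at least $1-\delta/2$,
$$\sup_{u\in U_i(\rho_j)}|\langle u,v\rangle|\le c_1s\,2^j\rho_j\qquad\text{for all }j,$$
where $c_1$ is absolute. Take $\rho_0=4c_1s/\lambda$. If $\|u\|\le\rho_0$, the bound is $4c_1^2s^2/\lambda$. If $\rho_{j-1}<\|u\|\le\rho_j$, it is $\lambda\rho_j^2/4\le\lambda\|u\|^2$. ∎

*Proof of Theorem 1(a).* Let $\theta$ minimize $J^{SE}$ on $\Theta$, and take $k$ from Lemma 2. Put
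$$b=\bar x-x^\theta,\qquad d=x_k-x^\theta,\qquad u=F_\theta(x_k),\qquad M=\langle u,d\rangle.$$
By (3) and (5), $M\ge\|d\|^2$ and $M\ge\|u\|^2/\Lambda$. Lemma 2 says that $\langle u,d-b-v\rangle\le\tau$. Lemma 4 for $U_2$, with $\lambda=1/(4\Lambda)$, then gives
$$M\le\tau+\|u\|\|b\|+\frac{\|u\|^2}{4\Lambda}+c_0\Lambda s^2\le\tau+\frac M2+\Lambda\|b\|^2+c_0\Lambda s^2.$$
Hence
$$\|d\|^2\le2\tau+2\Lambda\|b\|^2+c_0\Lambda s^2.\tag{8}$$

Let $\hat d=x^{\hat\theta}-x^\theta$. Step 4 of the algorithm ensures $\|\hat d-b-v\|\le\|d-b-v\|$. Lemma 4 for $U_1$, with $\lambda=1/8$, gives
$$\|\hat d-b\|^2\le\|d-b\|^2+2\langle\hat d-d,v\rangle\le\|d-b\|^2+\frac{\|\hat d\|^2+\|d\|^2}{4}+c_0s^2.$$
Since $\|\hat d\|^2\le2\|\hat d-b\|^2+2\|b\|^2$, we obtain
$$TJ^{SE}(\hat\theta)=\|\hat d-b\|^2\le c_0(\|d\|^2+\|b\|^2+s^2).$$
Together with (8), this proves (a). For a global minimizer of $\|x^\eta-y\|$, the last step applies with $d=0$, as claimed in Section IV-C. ∎

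*Proof of Theorem 1(b).* Take $k$ from Lemma 2 for the given $\theta$. By the definition of $J^L$,
$$\|C(x_k-\bar x)\|^2\le TJ^L(\gamma\theta)+2\gamma\tau+2\gamma\langle F_\theta(x_k),v\rangle.$$
By step 4 of the algorithm,
$$TJ^{SE}(\hat\theta)\le\|C(x_k-\bar x)\|^2+2\langle x^{\hat\theta}-x_k,C'Cv\rangle.$$
Elements of $U_1$ have norm at most $2B\sqrt T$, and elements of $U_2$ have norm at most $2\Lambda B\sqrt T$. The noise $C'Cv$ satisfies (H2) with $\sigma\|C\|^2$ in place of $\sigma$. Bounding the two inner products by (7) and Lemma 3 proves the claim. ∎

### B. Proof of Proposition 1

(i) The first assertion is the rescaling described after Definition 1. Put
$$W(x,\Delta)=2\Delta'(e_\theta(x+\Delta)-e_\theta(x))-|\Delta|_P^2.$$
The constraint on $r$ in [1] implies
$$r([\xi;x;w])+W(x,\Delta)-|C\Delta|^2+|q|_P^2-2q'(f_\theta(x+\Delta,w)-e_\theta(\xi))\ge0.$$
For a sequence $x$, let $\Delta(t)=x(t)-\bar x(t)$ and $W_t=W(\bar x(t),\Delta(t))$. Evaluating the constraint at $\bar z(t)$, with $\Delta=\Delta(t-1)$ and $q=\Delta(t)$, gives
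$$2\Delta(t)'F_\theta(x)(t)\ge W_t-W_{t-1}+|C\Delta(t-1)|^2-r(\bar z(t)).$$
Taking $q=0$ gives $W_T\ge|C\Delta(T)|^2-r(\bar z(T+1))$. Summing,
$$TJ^L(\theta)\le W_0+\sum_{t=1}^{T+1}r(\bar z(t)),$$
where $W_0$ depends on neither $x$ nor $T$.

(ii) In [1] the input is bounded. The noise is bounded, zero mean, i.i.d., and independent of $w$ and $\bar x$. So (H1) holds, and Hoeffding's lemma gives (H2). A recoverable system is represented by a feasible parameter, which gives (H3).

The excitation assumption of [1] provides a positive measure $\pi$, whose support contains an open set, such that every polynomial $q$ satisfies
$$\liminf_T\frac1T\sum_{t=1}^Tq(\bar z(t))^2\ge\int q([a_0(x,w);x;w])^2\,d\pi.$$
Taking $q=1$ shows that $\pi$ is finite. If $|\bar z(t)|\le R$, taking $q=(|z|/R)^{2k}$ with $k\to\infty$ shows that $|[a_0(x,w);x;w]|\le R$ for $\pi$-almost every $(x,w)$. By the Weierstrass theorem, the inequality extends to continuous $q$.

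The limit inferior in (H4) is thus at least $\int|h_\vartheta|^2d\pi$. The basis functions of [1] are analytic, and so is $a_0$ by the inverse function theorem. The integral is therefore positive unless $h_\vartheta\equiv0$. ∎

### C. Proofs of Theorem 2 and Proposition 2

Write $x^\circ=x^{\theta_0}$ and $b=\bar x-x^\circ$. By Lemma 1, $b(t)$ decays exponentially, so (H4) also holds along $x^\circ$. Note that
$$F_\vartheta(x^\circ)(t)=h_\vartheta(x^\circ(t-1),w(t)).$$
The quadratic forms $\|F_\vartheta(x^\circ)\|^2/T$ have uniformly bounded coefficients. Compactness of the unit sphere of $L^\perp$ therefore gives, for all large $T$,
$$\operatorname{dist}(\vartheta,L)\le cT^{-1/2}\|F_\vartheta(x^\circ)\|\qquad\text{for all }\vartheta.\tag{9}$$

*Proof of Theorem 2.* Since $J^{SE}(\theta_0)\le c/T$, Theorem 1(a) gives
$$\|x^{\hat\theta}-x^\circ\|^2\le c(1+\log(1/\delta))$$
with probability at least $1-\delta$. By (6), $\|F_{\hat\theta}(x^\circ)\|\le\Lambda\|x^{\hat\theta}-x^\circ\|$. Thus (9) yields
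$$\operatorname{dist}(\hat\theta,L)\le c\sqrt{\frac{1+\log(1/\delta)}{T}}.\tag{10}$$
Because $e_{\hat\theta}^{-1}$ is 1-Lipschitz, on $\mathcal K$ we have
$$|a_{\hat\theta}-a_0|\le|h_{\hat\theta}|\le c\operatorname{dist}(\hat\theta,L).$$
For any other bounded input, Lemma 1(iii) gives
$$\|x^{\hat\theta}-x^{\theta_0}\|_\infty\le c\|F_{\hat\theta}(x^{\theta_0})\|_\infty\le c\operatorname{dist}(\hat\theta,L)$$
on every horizon. The rates in probability follow from (10). The almost sure rates follow by taking $\delta=T^{-2}$ and applying the Borel–Cantelli lemma. ∎

*Proof of Proposition 2.* Take $\theta_0\in\Theta^{(j_0)}$, and put
$$G(\theta)=\|x^\theta-y\|^2-\|x^\circ-y\|^2.$$
Apply Lemma 4 to each $\Theta^{(j)}$ with $j\ge j_0$, using $\delta=2^{-j}T^{-2}$. Almost surely, for all large $T$, all such $j$ and all $\theta\in\Theta^{(j)}$, the difference $d=x^\theta-x^\circ$ satisfies
$$\big|G(\theta)-\|d\|^2\big|=2|\langle d,v+b\rangle|\le\tfrac12\|d\|^2+c(j+\log\Lambda_j+\log T),$$
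with $c$ independent of $j$. By the preceding proof, $G(\hat\theta_{j_0})=O(\log T)$ almost surely.

For $j>j_0$, we have $G(\hat\theta_j)\ge-c(j+\log\Lambda_j+\log T)$. The increase in penalty, $(j-j_0+\log(\Lambda_j/\Lambda_{j_0}))\sqrt T$, eventually outweighs this gain, uniformly in $j$.

For $j<j_0$, the compact set $\Theta^{(j)}\subset\Theta^{(j_0)}$ is disjoint from $L$. Then (6) and (9) give $G(\hat\theta_j)\ge cT$, which outweighs the decrease in penalty. ∎

### D. Proof of Theorem 3

Put $r_T=T^{-1/2}\log T$, and keep the notation $x^\circ,b$.

*The linearization error.* Let $R(\eta,\theta)=x^\theta-X(\eta,\theta)$. By (3), $\|D_\eta^{-1}\|\le1$. Let $\bar D$ be the average Jacobian of $F_\theta$ on the segment from $x^\eta$ to $x^\theta$. Then $F_\theta(x^\eta)=-\bar D(x^\theta-x^\eta)$, so
$$R(\eta,\theta)=D_\eta^{-1}(D_\eta-\bar D)(x^\theta-x^\eta).$$
The Jacobians are block bidiagonal. Smoothness and Lemma 1(iii) therefore bound $\|D_\eta-\bar D\|$ and $\|D_\eta-D_\theta\|$ by $c|\theta-\eta|$. It follows that $\|R(\eta,\theta)\|\le c\sqrt T|\theta-\eta|^2$. From the definition of $X$, it also follows that $R$ is $c\sqrt T$-Lipschitz on $\Theta^2$.

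Consequently, the remainders with $|\theta-\eta|\le2r_T$ have norm at most $cT^{-1/2}\log^2T$, and their covering numbers are at most $(1+c\sqrt T/\epsilon)^{2p}$. By (7),
$$\sup_{|\theta-\eta|\le2r_T}|\langle R(\eta,\theta),v\rangle|=o_P(1).\tag{11}$$

*A nearby representation of $a_0$.* Suppose that $\Theta$ contains the ball of radius $\varrho_0$ about $\theta_0$. Let $\theta_\perp$ be the component of $\hat\theta$ in $L^\perp$. If it is zero, put $\theta^*=\hat\theta$. Otherwise put
$$\theta^*=(1-\alpha)\hat\theta+\alpha\Big(\theta_0-\varrho_0\frac{\theta_\perp}{|\theta_\perp|}\Big),\qquad\alpha=\frac{|\theta_\perp|}{\varrho_0+|\theta_\perp|}.$$
Then $\theta^*\in\Theta\cap L$, and $|\theta^*-\hat\theta|=O_P(T^{-1/2})$ by (10). We work on the event $|\theta^*-\hat\theta|\le r_T$, whose probability tends to one.

*The objective.* Define $z(\theta)=-D_{\theta^*}^{-1}F_\theta(x^\circ)$. This linear map vanishes on $L$, and by regularity its range is that of $\Pi_T$. For every feasible $\theta$ of the convex program,
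$$x^\theta=x^\circ+z(\theta)+R(\theta^*,\theta),\qquad X(\hat\theta,\theta)=x^\theta-R(\hat\theta,\theta).\tag{12}$$
Here $\|z(\theta)\|\le c\log T$. Lemma 1(iii) and (12) give $\|z(\theta)\|_\infty=o(1)$. Since $b$ is summable, $\langle b,z(\theta)\rangle=o(1)$. Expanding the square and using (11), we find, uniformly over feasible $\theta$,
$$\|y-X(\hat\theta,\theta)\|^2=\|v+b\|^2-\|\Pi_Tv\|^2+\|z(\theta)-\Pi_Tv\|^2+o_P(1).\tag{13}$$

*A feasible point with $z(\theta)=\Pi_Tv$.* Choose $\vartheta\in L^\perp$ with $z(\vartheta)=\Pi_Tv$. We have $\|D_{\theta^*}\|\le c$, and (H2) gives $\mathbb E\|\Pi_Tv\|^2\le p\sigma^2$. By (9), $|\vartheta|=O_P(T^{-1/2})$.

With $\beta=|\vartheta|/\varrho_0$, put
$$\tilde\theta=(1-\beta)\theta^*+\beta\theta_0+\vartheta.$$
This point belongs to $\Theta$ when $\beta\le1$. It is within $O_P(T^{-1/2})$ of $\hat\theta$, so it is feasible with probability tending to one. Also $z(\tilde\theta)=\Pi_Tv$.

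Comparing $\theta^+$ with $\tilde\theta$ in (13) gives $\|z(\theta^+)-\Pi_Tv\|=o_P(1)$. The first claim now follows from (12). By (9), $\Pi_T$ has rank $p-\dim L$ for large $T$, which gives the second. ∎

### E. Proof of Theorem 4

**Lemma 5.** *Let $\beta$ be uniform on the unit sphere of $\mathbb R^m$, and let $Y=\alpha\beta+Z$, where $Z$ is an independent standard Gaussian vector. Let $\xi\in\mathbb R^m$ be a function of $Y$ and of randomness independent of $(\beta,Z)$. Then*
$$\mathbb P(\xi'\beta>|\xi|/4)\le\exp(\alpha^2/2-m/64).$$

*Proof.* Under the reference law $Y=Z$, the vector $\xi$ is independent of $\beta$. The spherical cap bound [19, Lemma 2.2] then bounds the probability by $e^{-m/32}$. The likelihood ratio $\exp(\alpha\beta'Y-\alpha^2/2)$ has second moment $e^{\alpha^2}$ under that law. The Cauchy–Schwarz inequality gives the claim. ∎

In each part we draw the instance at random. Averaging then yields a fixed instance with the stated property.

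*Parts (a) and (b).* Let $A=\sqrt\Lambda/2\ge1$. For a uniform unit vector $\beta\in\mathbb R^m$, put
$$\chi(\xi)=\max\{0,\rho-|\xi-2\rho\beta|\}.$$
The state is $(x_1,x_2)\in\mathbb R^m\times\mathbb R$, and $\Theta=\{(1,b):|b|\le2\rho\}$. Set
$$e_\theta(x)=(2A^2x_1,\ 2x_2),\qquad f_\theta(x,w)=(2A^2b,\ 2A\chi(x_1)).$$
The first coordinate of $\theta$ multiplies the terms that do not involve $b$. The dynamics are $x_1(t)=b$ and $x_2(t)=A\chi(x_1(t-1))$.

The function $\chi$ is 1-Lipschitz. With $P=\operatorname{diag}(0,2)$, the left side of (2) is therefore at least $(2A^2-2)|\Delta_1|^2\ge0$. So $\Theta$ is certified.

For two sequences differing by $\Delta$, the difference of equation errors is $u=(2A^2\Delta_1,\,2\Delta_2-2A\omega)$, where $\|\omega\|\le\|\Delta_1\|$. Hence
$$\langle u,\Delta\rangle=2A^2\|\Delta_1\|^2+\|\Delta_2\|^2+\tfrac14\|u_2\|^2-A^2\|\omega\|^2\ge\frac{\|u_1\|^2}{4A^2}+\frac{\|u_2\|^2}{4}\ge\frac{\|u\|^2}{\Lambda}.$$
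So $\Lambda$ is a condition number.

For (a), take $\theta_0=(1,2\rho\beta)$ and $\rho^2=\sigma^2m/(256T)$. Then $\bar x_2(1)=0$ and $\bar x_2(t)=A\rho$ for $t\ge2$. The data depend on $\beta$ only through
$$Y=\frac1{\sigma\sqrt T}\sum_{t=1}^Ty_1(t),$$
which has the form in Lemma 5 with $\alpha^2=m/64$.

Run the algorithm on these data, but answer its queries as though $\chi\equiv0$. Observe that $\chi(\xi)=0$ whenever $\xi'\beta\le|\xi|/4$. By Lemma 5, with probability at least $1-(Q+1)e^{-m/128}\ge1/2$, the true $\chi$ vanishes at every query and at the returned vector $\hat b$. On this event the run coincides with the actual run, and $x_2^{\hat\theta}\equiv0$. Thus
$$J^{SE}(\hat\theta)\ge\frac{T-1}{T}A^2\rho^2\ge\frac{\Lambda\rho^2}{8},$$
which proves (a).

For (b), let $\rho$ be arbitrary, keep the same $\bar x_2$, and take $\bar x_1=0$ and $v=0$. Then $J^{SE}(\theta_0)=4\rho^2$. The data do not depend on $\beta$, so the same argument applies with $\alpha=0$.

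*Part (c).* The state space is the orthogonal sum of three blocks, each a copy of $\mathbb R^m$. Choose independent uniform unit vectors $\beta_1,\dots,\beta_T$. Place $\beta_1$ in the first block, those with even index in the second, and the rest in the third.

Let $w(t)=t/T$. Let $\beta(w)$ interpolate the values $\beta(t/T)=\beta_t$, $t\ge2$, piecewise linearly, and be constant outside $[2/T,1]$. Define
$$\ell(x)=|x'\beta_1|+\max_{t\text{ even}}|x'\beta_t|+\max_{t\ge3\text{ odd}}|x'\beta_t|.$$
Let $g(x)$ be $4\ell(x/\max\{1,|x|\})-3$, clipped to $[0,1]$. For $\theta=(1,b)$, with $b$ in the unit ball of the first block, take $e_\theta(x)=x$ and
$$f_\theta(x,w)=(1-g(x))\,b+g(x)\,(b'\beta_1)\,\beta(w).$$

This expression is linear in $b$. The function $g$ is $4\sqrt3$-Lipschitz, so $a_\theta=f_\theta$ is Lipschitz in $x$ with constant $4\sqrt6<10$. For all $x$ and $w$,
$$|a_\theta(x,w)|\le1,\qquad\ell(a_\theta(x,w))=|b'\beta_1|.$$
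After one step, the value of $g$ thus depends only on $b$. Every model therefore forgets its initial state after two steps.

For $\theta_0=(1,\beta_1)$, the response is $\bar x(t)=\beta_t$. Each $\beta_t$ enters the data only through $y(t)$, as in Lemma 5 with $\alpha=1$.

Answer the queries as though $g\equiv0$. By Lemma 5 and a union bound, with probability at least
$$1-2(Q+1)Te^{1/2-m/64}\ge\tfrac12,$$
every queried state $\xi$, and also $\xi=\hat b$, satisfies $|\xi'\beta_t|\le|\xi|/4$ for all $t$. The true $g$ then vanishes at all these points. So the run coincides with the actual run, and $x^{\hat\theta}(t)=\hat b$ for all $t\ge1$. Finally,
$$|\hat b-\beta_t|^2\ge|\hat b|^2-\tfrac12|\hat b|+1\ge\tfrac{15}{16}.$$
Averaging over $t$ proves (c). ∎
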